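\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\def\epsilon{\varepsilon}
\newcommand{\dtv}{\mathrm{d}_\mathrm{TV}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Spatial mixing and rapid mixing with four colours for the kagome lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $q$-state anti-ferromagnetic Potts model on the kagome lattice,
whose zero-temperature configurations are the proper $q$-colourings. Salas and
Sokal predicted that the model is disordered at all temperatures for $q\geq4$.
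Computer assisted proofs have reached $q=5$ at zero temperature. We prove the
prediction: for every integer $q\geq4$ the infinite-volume Gibbs measure is
unique and correlations decay exponentially, uniformly in the temperature. For
proper 4-colourings, strong spatial mixing is false on arbitrary regions, but we
show that it holds on every union of hexagons without small holes. For every
other choice of $q\geq4$ and temperature it holds on all regions without small
holes. On these regions a heat-bath dynamics with blocks of constant size mixes
in time $O(n\log n)$ under any boundary colouring. The proofs use no computer
assistance.
\end{abstract}

\section{Introduction}

Salas and Sokal~\cite{ss} predicted that the anti-ferromagnetic Potts model on
the \emph{kagome lattice} has exponential decay of correlations, uniformly down
to zero temperature, as soon as there are more than three colours. The smallest
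number of colours reached so far at zero temperature is five, by
Jalsenius~\cite{j}. This paper proves the prediction for four or more colours,
and determines how many colours are needed for \emph{strong spatial mixing} of
proper colourings. Section~\ref{sub:definitions} contains the definitions, and
Section~\ref{sec:results} contains the theorems and a comparison with earlier
work.

\subsection{Definitions and background}
\label{sub:definitions}

The kagome lattice is the line graph of the honeycomb lattice $\calH$, and we do
all geometry in $\calH$. A \emph{site} is an edge of $\calH$, that is, a vertex
of the kagome lattice. A \emph{node} is a vertex of $\calH$, that is, a triangle
of the kagome lattice. Two sites are \emph{adjacent} if they share a node. A
\emph{hexagon} is a face of $\calH$, which we identify with its six sites. Two
hexagons are one \emph{step} apart if they share a site, and $\Lambda_k(z)$
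denotes the union of the hexagons at most $k$ steps from the hexagon $z$.

Sites come in three directions. Deleting all sites of one direction splits
$\calH$ into parallel zigzag paths, called \emph{rows}, which we number
consecutively. The distance between two nodes is the sum, over the three
directions, of the absolute differences of their row numbers. In particular,
rows are geodesics.

A \emph{region} $R$ is a finite non-empty set of sites. Its \emph{boundary}
$\partial R$ consists of the sites outside $R$ that are adjacent to $R$. We also
regard $R$ as a plane subgraph of $\calH$. A \emph{hole} of $R$ is a bounded face
of this subgraph that is not a hexagon. For $X\subseteq\partial R$ and
$R'\subseteq R$, let $d(X,R')$ be the length of a shortest path of adjacent sites
that starts in $X$, continues inside $R$ and ends in $R'$.

Let $Q=\{1,\dots,q\}$ and $Q_0=Q\cup\{0\}$, where $0$ stands for an uncoloured
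site. The model has a parameter $\lambda=e^{-\beta}\in[0,1]$, where $\beta$ is the
inverse temperature. Given a \emph{boundary colouring}
$\calB:\partial R\to Q_0$, a colouring $\sigma:R\to Q$ has weight $\lambda^{m}$,
where $m$ counts the adjacent pairs of equally coloured sites with at least one
site in $R$ (and $0^0=1$). We call $\calB$ \emph{feasible} if some colouring has
positive weight. In that case $\pi_\calB$ is the distribution proportional to the
weights, and $\pi_{\calB,R'}$ is its marginal on $R'\subseteq R$. For $\lambda=0$,
$\pi_\calB$ is uniform on the proper colourings that agree with $\calB$. An
\emph{infinite-volume Gibbs distribution} is a distribution on colourings of all
sites whose conditional distribution on each region, given the other sites, is
the corresponding $\pi_\calB$. We write $\dtv$ for total variation distance.

\begin{definition}[Weak spatial mixing]
The model has \emph{weak spatial mixing} if there are $\alpha>0$ and
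$\epsilon\in(0,1)$ such that
\[
\dtv(\pi_{\calB,R'},\pi_{\calB',R'})\leq\alpha|R'|(1-\epsilon)^{d(\partial R,R')}
\]
for all regions $R'\subseteq R$ and all feasible colourings $\calB,\calB'$ of
$\partial R$.
\end{definition}

\begin{definition}[Strong spatial mixing]
The model has \emph{strong spatial mixing} on a class of regions if there are
$\alpha>0$ and $\epsilon\in(0,1)$ such that
\[
\dtv(\pi_{\calB,R'},\pi_{\calB',R'})\leq\alpha|R'|(1-\epsilon)^{d(y,R')}
\]
whenever $R$ is in the class, $R'\subseteq R$, and $\calB,\calB'$ are feasible
colourings of $\partial R$ that differ only at the site $y$.
\end{definition}

The definition used in~\cite{gmp,j} takes the class of all regions. Finally, the
\emph{mixing time} $\tau(\delta)$ of a Markov chain is the number of steps after
which it is within total variation distance $\delta$ of its stationary
distribution, from every initial state.

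\section{The results and related work}
\label{sec:results}

Our main results are the following two theorems.

\begin{theorem}
\label{thm:wsm}
For every $q\geq4$ and $\lambda\in[0,1]$ the model has weak spatial mixing, with
constants that depend only on $q$. The infinite-volume Gibbs distribution is
unique, and its correlations decay exponentially, uniformly in $\lambda$.
\end{theorem}

\begin{theorem}
\label{thm:ssm}
For every $q\geq4$ and $\lambda\in[0,1]$ there is a constant $\ell$ such that the
model has strong spatial mixing
\begin{itemize}
\item[(a)] on the unions of hexagons with no hole of diameter at most $\ell$, and
\item[(b)] if $(q,\lambda)\neq(4,0)$, on all regions with no hole of diameter at
most $\ell$.
\end{itemize}
Every boundary colouring of these regions is feasible. The constants depend only
on $q$, except in (b) with $q=4$, where they also depend on $\lambda$.
\end{theorem}

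To treat both cases together, let a \emph{cell} mean a hexagon in case~(a) and a
single site in case~(b). Let $R[z,k]$ be the union of the cells contained in
$R\cap\Lambda_k(z)$. The \emph{block dynamics} $\calM_L$ picks a uniformly random
hexagon $z$ with $R[z,L]\neq\emptyset$ and recolours $R[z,L]$ from its
conditional distribution given all other colours.

\begin{theorem}
\label{thm:mixing}
In either case of Theorem~\ref{thm:ssm} there is a constant $L$ such that
$\calM_L$ has mixing time $\tau(\delta)\in O(n\log\frac n\delta)$ on every region
of the class with $n$ sites, under every boundary colouring.
\end{theorem}

Two simple examples limit what can be true. The second is well known.

\begin{theorem}
\label{thm:limits}
Let $\lambda=0$. For $q=4$, strong spatial mixing fails on the class of paths,
and hence on the class of all regions. For $q=3$, the infinite-volume Gibbs
distribution is not unique.
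\end{theorem}

Salas and Sokal~\cite{ss} proved uniqueness and exponential decay on the kagome
lattice for $q\geq6$. Jalsenius~\cite{j}, refining the recursive coupling of
Goldberg, Martin and Paterson~\cite{gmp}, proved strong spatial mixing on all
regions for $q=5$ and $\lambda=0$. Both proofs rely on a computer. Jalsenius also
records the belief that strong spatial mixing holds for $q\geq4$.
Theorem~\ref{thm:limits} shows that this needs a restriction on the regions, and
Theorem~\ref{thm:ssm} supplies one. Together with~\cite{j}, our results show that
the least number of colours for proper colourings is exactly four for uniqueness,
and exactly five for strong spatial mixing on all regions.

Recent general results for line graphs need more colours. With maximum degree
four, the rapid mixing theorem of Haqi~\cite{haqi} and the coupling independence
theorem of Chen, Wang, Zhang and Zhang~\cite{cwzz} both start at $q=9$. For
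sampling four- and five-colourings of grid regions, see Platnick and
Randall~\cite{pr}.

We do not treat regions with small holes. Thus Theorem~\ref{thm:ssm} does not
contain the theorem of~\cite{j}, and we do not decide whether strong spatial
mixing holds on all regions when $\lambda>0$ and $q\in\{4,5\}$. Nor do we analyse
single-site Glauber dynamics.

The proof draws on several known ideas. The bonds of Section~\ref{sec:kempe} are
a version, for triangles, of those of Wang, Swendsen and Koteck\'y~\cite{wsk}.
Parity of Kempe chains is a familiar source of correlation inequalities on
bipartite graphs; see for instance~\cite{cl}. Section~\ref{sec:decay} starts from
a classical subgraph expansion (compare Nagle~\cite{nagle}), sums out the inside
of a contour as in Pirogov--Sinai theory~\cite{ps}, and uses a recursion for
ratios in the style of Gruber and Kunz~\cite{gk}. Section~\ref{sec:boundary}
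follows the principle of Martinelli, Olivieri and Schonmann~\cite{mos} that a
one-dimensional boundary cannot carry information far; see
also~\cite{alexander,ott}. The block argument of Section~\ref{sec:ssm} is that of
Dobrushin and Shlosman~\cite{ds}.

\section{The framework}
\label{sec:framework}

We study how the partition function changes when the interaction at one node is
switched off. Section~\ref{sec:kempe} shows that, away from the boundary, it can
hardly increase. Section~\ref{sec:decay} uses this to show that the change is
almost independent of distant colours if the node extends a long path of nodes
that are already switched off. In Section~\ref{sec:boundary} we cut regions in
two along such paths.

From here until Section~\ref{sec:limits} we assume $q\geq4$. Put
\[
\varphi(a,b,c)=\lambda^{[a=b]+[a=c]+[b=c]},\qquad f=\varphi/\bar\varphi,
\]
where $[\cdot]$ is an indicator and $\bar\varphi$ is the mean of $\varphi$ over
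$Q^3$. Then $f$ has mean~$1$. Since $\bar\varphi\geq(q-1)(q-2)/q^2$, its maximum
$1/\bar\varphi$ lies in $[1,8/3]$.

\begin{definition}[System]
A \emph{system} $w$ assigns to each node $u$ a non-negative function $w_u$ of the
colours of the three sites at $u$. The node is \emph{standard} if $w_u=f$ and
\emph{void} if $w_u\equiv1$. All but finitely many nodes must be void. The system
is \emph{$d$-clean at $v$} if every node within distance $d$ of $v$ is standard or
void.
\end{definition}

Let $Z(w)=\E[\prod_uw_u]$, where the sites receive independent uniform colours
from $Q$. If $Z(w)>0$, the \emph{distribution of $w$} has density
$\prod_uw_u/Z(w)$ with respect to these colours. For a node or set of nodes $X$,
let $w-X$ be the system in which $X$ is made void. Note that $Z(w)>0$ implies
$Z(w-X)>0$. The quantity we follow is
\[
r(w,v)=\frac{Z(w)}{Z(w-v)},
\]
which is the expectation of $w_v$ under the distribution of $w-v$.

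We will need the fact that even cycles are 2-choosable~\cite{ert}, in this form.

\begin{lemma}
\label{lem:hexagon}
Give arbitrary colours from $Q_0$ to the six sites adjacent to a hexagon. Then
the hexagon can be coloured from $Q$ so that none of its sites has the colour of
a neighbour.
\end{lemma}

\begin{proof}
Each site of the hexagon has two neighbours off the hexagon, so we can give it a
list of two colours that these do not use. If all lists are equal, alternate the
two colours. Otherwise there are consecutive sites $e,e'$ and a colour in the
list of $e$ but not in that of $e'$. Give this colour to $e$ and proceed greedily
around the hexagon, ending at $e'$.
\end{proof}

\section{Kempe chains}
\label{sec:kempe}

\begin{lemma}
\label{lem:kempe}
For every $\delta>0$ there is $K=K(q,\delta)$ such that $r(w,v)\geq1-\delta$
whenever $v$ is standard, $w$ is $K$-clean at $v$ and $Z(w-v)>0$.
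\end{lemma}

\begin{proof}
Draw $\sigma$ from the distribution of $w-v$. Let $e_1,e_2,e_3$ be the sites at
$v$, and let $p(a,b,c)$ be the joint distribution of their colours.

Fix two colours $i\neq j$ and call a site \emph{active} if it has one of them.
Every standard node $u\neq v$ within distance $K$ of $v$ receives a \emph{bond}
$\beta_u$. This is either empty or a pair of sites at $u$, one coloured $i$ and
one coloured $j$. Its weight is given by the table.
\[
\begin{array}{l|ccc}
\text{active sites at }u & 0\text{ or }1 & 2 & 3\\ \hline
\text{empty bond} & \varphi & \lambda & \lambda^3\\
\text{each allowed pair} & \text{none} & 1-\lambda & (\lambda-\lambda^3)/2
\end{array}
\]
For each colouring, the weights of the allowed bonds at $u$ add up to $\varphi$.
Replacing $\varphi$ by the weight of the bond therefore defines a distribution on
pairs $(\sigma,\beta)$ with the correct marginal for $\sigma$.

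If $e_3$ is active, the \emph{chain} is the following walk. It leaves $v$ along
$e_3$. On reaching a node $u$ along a site $e$, it continues along $e'$ if
$\beta_u=\{e,e'\}$, and otherwise ends at $u$. Its sites are distinct and
alternate between $i$ and $j$. The chain is \emph{long} if it reaches distance
$K-6$ from $v$. Let $k=\lfloor(K-6)/3\rfloor$.

\textbf{Claim 1.} The chain is long with probability at most
$\zeta=6\cdot8^{13}q^{14}/k$.

By the time it first reaches distance $K-6$, a long chain has moved at least $k$
rows in one of six directions. Fix a direction, call it up, and let $v$ lie in
row~$0$. Let $F$ be the event that the chain enters row $k$ without having been
further than $K-6$ from $v$.

Take $(\sigma,\beta)\in F$ and $1\leq t\leq k$. Let $u$ be the first node of the
chain in row $t$. It is reached from below along an active site. Let $u^+,u^-$ be
the neighbours of $u$ in row $t$. Let $h^\pm$ be the hexagon between rows $t$ and
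$t+1$ that contains $u^\pm$ but not $u$. These two hexagons share no node.
Colour the sites $uu^+$ and $uu^-$ with two different colours outside $\{i,j\}$,
and then recolour $h^+$ and $h^-$ by Lemma~\ref{lem:hexagon}.

This affects 14 sites and 13 nodes, all of them standard or void. Each of these
nodes now sees three different colours. If it is standard, it has at most two
allowed bonds, of total weight~$1$, and we give it one of weight at least $1/2$.
The old bonds had weight at most~$1$, so the new pair has at least $2^{-13}$ times
the weight of the old one.

All the changes lie in rows $t$ and $t+1$. Hence the new chain follows the old
one up to $u$, and there it ends, since only one site at $u$ is active. The new
pair thus determines $u$ and $t$, and it arises from at most $q^{14}4^{13}$
triples $(\sigma,\beta,t)$. So $k\Pr[F]\leq2^{13}4^{13}q^{14}$, which proves the
claim.

\textbf{Claim 2.} If $j\notin\{a,b,i\}$ then $p(a,b,i)\leq p(a,b,j)+\zeta$.

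Suppose $e_1,e_2,e_3$ have colours $a,b,i$. If the chain contained $e_1$ or $e_2$,
it would end by returning to $v$ along that site. It would have even length,
because $\calH$ is bipartite, so that site would have colour $j$. Hence the chain
avoids $e_1$ and $e_2$. If the chain is not long, exchange $i$ and $j$ on it and
keep all bonds. By the table, this preserves the weight. It also preserves the
chain, so it is injective. The claim now follows from Claim~1.

Claim~2 holds equally for the other orders of the three sites. Let $P_m$ be the
average of $p$ over the triples with exactly $m$ different colours. Averaging
Claim~2 gives $P_1\leq P_2+\zeta$ and $P_2\leq P_3+\zeta$. Now let $m$ be the
number of colours in a uniformly random triple. Both $f$ and $P_m+m\zeta$ are
non-decreasing functions of $m$, so they are non-negatively correlated. Since
$\E[f]=1$ and $\E[P_m]=q^{-3}$,
\[
r(w,v)=q^3\,\E[fP_m]\geq q^3\bigl(\E[f\cdot(P_m+m\zeta)]-3\zeta\bigr)\geq1-3q^3\zeta.
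\]
This is at least $1-\delta$ when $K$ is large.
\end{proof}

\section{Exponential decay for the ratios $r(w,v)$}
\label{sec:decay}

\begin{definition}[Exposed node]
Let $d\geq1$. A node $v$ is \emph{$d$-exposed} in $w$ if $v$ is standard, $w$ is
$d$-clean at $v$, and a path of void nodes leads from a neighbour $v^*$ of $v$ to
a node at distance at least $d$ from $v$.
\end{definition}

The aim of this section is to show that, for such a node, the weights beyond
distance $d$ have an exponentially small effect on $r(w,v)$.

\subsection{The operators $M_c$}

Give the functions on $Q$ the inner product of the uniform distribution. Let $V$
be the space of functions with mean zero, and let $\Pi$ be the orthogonal
projection onto $V$. For $c\in Q$ define $M_c:V\to V$ by
\[
M_cg=\Pi\Bigl(a\mapsto\frac1q\sum_bf(a,b,c)g(b)\Bigr),
\qquad\text{and put}\quad\bar M=\frac1q\sum_cM_c.
\]

\begin{lemma}
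\label{lem:norms}
We have $\|M_c\|\leq2/3$ and $\|\bar M\|\leq1/(q-1)\leq1/3$.
\end{lemma}

\begin{proof}
Put $x=1-\lambda$ and $y=3x^2-x^3$, so that $0\leq y\leq2x$. Then
\[
\varphi(a,b,c)=1-x\bigl([a=b]+[a=c]+[b=c]\bigr)+y[a=b=c],
\]
and $D:=q^2\bar\varphi=q^2-3xq+y$. Terms that do not involve both $a$ and $b$
contribute nothing to $M_c$. Hence
\[
M_c=\frac{-xq\,I+y(q-1)\Pi_c}{D},\qquad\bar M=\frac{y-xq}{D}\,I,
\]
where $\Pi_c$ is the orthogonal projection onto the line spanned by
$\Pi\mathbf 1_c$. As $0\leq y(q-1)\leq2xq$, we get $\|M_c\|\leq xq/D$. The
quantity $2D-3xq$ increases with $q$ for $q\geq4$, and at $q=4$ it equals
$2(1-x)(16-2x+x^2)\geq0$. This proves the first bound. The second follows from
\[
D-(q-1)(xq-y)=q(1-x)(q-2x+x^2)\geq0.\qedhere
\]
\end{proof}

\subsection{An expansion in cycles}

Given neighbouring nodes $v$ and $v^*$, let $\calC$ be the set of cycles of
$\calH$ that pass through $v$ and have $v^*$ strictly outside. We traverse them
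clockwise. A cycle of length $n$ then makes $n/2+3$ right turns, one of them at
$v$, and $n/2-3$ left turns. Define
\[
b_n=(1/3)^{n/2+2}\,(2/3)^{n/2-3}.
\]
A node enclosed by a cycle of length $n$ is within distance $n$ of every node of
the cycle. Indeed, a row through it meets the cycle on both sides, and rows are
geodesics.

\begin{lemma}
\label{lem:expansion}
Let $\delta\in(0,1)$ and let $K$ be as in Lemma~\ref{lem:kempe}. Suppose that
$d\geq2K$, that $v$ is $d$-exposed in $w$ and that $Z(w)>0$. Put
$N=\lfloor d/2\rfloor$. Then
\begin{equation}
\label{eq:expansion}
r(w,v)=1+\sum_C\kappa(C)\frac{Z(w-C)}{Z(w-v)}+\mathrm{err},
\end{equation}
where the sum is over the cycles $C\in\calC$ with $|C|\leq N$ whose nodes are all
standard. The number $\kappa(C)$ depends only on the weights within distance $d$
of $v$, and
\[
|\kappa(C)|\leq b_{|C|},\qquad
|\mathrm{err}|\leq8(1-\delta)^{-N}\bigl(1-(2/3)^6\bigr)^{\lfloor(N-1)/6\rfloor}.
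\]
\end{lemma}

\begin{proof}
Consider the finitely many sites at non-void nodes. Give the two ends of each
such site $e$ independent uniform colours $a_e,a_e'$, and let each node read the
colours at its own ends. Inserting the factor $q[a_e=a'_e]$ for every $e$
recovers $Z(w)$. Write $q[a=a']=1+h(a,a')$, so that $h$ is the kernel of $\Pi$.
Expanding over sets $\omega$ of sites gives
\[
Z(w)=\sum_\omega Z_\omega,\qquad
Z_\omega=\E\Bigl[\prod_uw_u\prod_{e\in\omega}h(a_e,a'_e)\Bigr].
\]
If $\omega$ has a site at a void node, then $Z_\omega=0$. Since $f$ has mean~$1$,
the terms with no site at $v$ add up to $Z(w-v)$. Also,
\begin{quote}
$(*)$\quad $Z_\omega=0$ if exactly one site of $\omega$ leaves some set $U$ of
nodes within distance $d$ of $v$.
\end{quote}
To see this, average over all colours read by $U$ except the one on that site. By
symmetry of the colours the result is constant, and $\Pi$ annihilates constants.

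Suppose that $Z_\omega\neq0$ and that $\omega$ has a site at $v$. Then
$vv^*\notin\omega$, and by $(*)$ both other sites at $v$ are in $\omega$. Start a
walk at $u_0=v$ along the one for which a walk arriving along the other would turn
right. At each later node, turn left if the left site is in $\omega$, and
otherwise turn right. By $(*)$, the walk stays in $\omega$. Stop when a node is
visited for the second time, or after $N$ steps.

Suppose the walk stops by revisiting a node $u\neq v$. It has then closed a cycle
$C$, returning along the third site of $u$. On the first visit to $u$ both exits
were therefore in $\omega$, and the walk took the left one. It follows that the
site by which $u$ was first reached lies on the left of $C$. Its other end is not
on $C$. At every other node of $C$, a third site on the left of $C$ is absent from
$\omega$. Let $U$ be the set of nodes strictly inside $C$ if the left side is the
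inside, and the set of nodes on or inside $C$ otherwise. Then $U$ lies within
distance $N$ of $v$, and $(*)$ gives $Z_\omega=0$, a contradiction. Two cases
remain.

\textbf{Case (i).} The walk returns to $v$ and forms a cycle $C$ of standard nodes
with $|C|\leq N$. The void path from $v^*$ avoids $C$ and reaches distance $d>N$,
so it is outside $C$. Thus $C\in\calC$, and the walk runs clockwise.

The walk equals a given $C$ exactly when the sites of $C$ are in $\omega$ and the
third site at each right turn is not. Sum $Z_\omega$ over all $\omega$ with these
properties. This restores the factor $q[a_e=a'_e]$ on every unconstrained site. A
right turn then contributes the operator $\bar M$. A left turn contributes $M_c$,
where $c$ is the colour of the third site, which lies inside $C$. Let $T$ be the
trace on $V$ of the product of these operators around $C$. The sum equals
\[
\E\Bigl[T\prod_{u\notin C}w_u\Bigr]=\kappa(C)\,Z(w-C),
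\]
where $\kappa(C)$ is the mean of $T$ under the distribution of $w-C$. In that
distribution the inside of $C$ is independent of the outside, so $\kappa(C)$
depends only on the weights inside $C$. With $n=|C|$, Lemma~\ref{lem:norms} gives
\[
|T|\leq(q-1)\,(q-1)^{-(n/2+3)}\,(2/3)^{n/2-3}\leq b_n.
\]

\textbf{Case (ii).} The walk is a path $P=(u_0,\dots,u_N)$ of distinct standard
nodes. Sum over all $\omega$ that contain the sites of $P$ and omit the third site
at each right turn. On a site off $P$, a node of $P$ now reads either the colour
of that site or, if the site is omitted, an independent uniform colour. So a
right turn contributes $\bar M$, a left turn contributes some $M_c$ or $\bar M$,
and each end of $P$ contributes a vector of norm at most $8/3$. If $P$ has $k$
left turns, the sum is at most
\[
8\,(2/3)^k(1/3)^{N-1-k}\,Z(w-P)
\]
in absolute value. Make $u_1,\dots,u_N$ void one at a time. Since $d-N\geq K$,
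Lemma~\ref{lem:kempe} gives $Z(w-P)\leq(1-\delta)^{-N}Z(w-v)$.

Finally, $(2/3)^k(1/3)^{N-1-k}$ is the probability of the turns of $P$ when turns
are independent and go left with probability $2/3$. A path never makes six
consecutive left turns. These probabilities therefore add up to at most
$(1-(2/3)^6)^{\lfloor(N-1)/6\rfloor}$. Dividing by $Z(w-v)$
gives~\eqref{eq:expansion}.
\end{proof}

\subsection{Counting cycles}

\begin{lemma}
\label{lem:cycles}
$\displaystyle\sum_{C\in\calC}(|C|-1)\,b_{|C|}\leq\frac{27}{32}$.
\end{lemma}

\begin{proof}
Write $C=(u_0,\dots,u_{m+4})$ with $u_0=v$, so that $|C|=m+5$. The nodes $u_1$ and
$u_{m+4}$ are the same for all $C\in\calC$. Call the number of right turns minus
the number of left turns the \emph{balance}. The turns at $u_1,\dots,u_{m+4}$ have
balance~$5$, so the first $m$ of them have some balance $j\in\{1,3,5,7,9\}$.

These $m$ turns determine the cycle up to $u_{m+1}$. What remains is a path of
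three sites from $u_{m+1}$ to $u_{m+4}$. As $\calH$ has girth six, there are at
most two completions. If there are two, they are the halves of a hexagon. The
last four turns are then left-right-right-left or right-left-left-right, and so
$j=5$. Put $\nu_5=2$ and $\nu_j=1$ for the other four values. With $z=\sqrt2/3$ we
have $b_{m+5}=z^m/(81\sqrt2)$, so our sum is at most
\[
\frac1{81\sqrt2}\sum_j\nu_j\sum_m(m+4)\binom{m}{(m+j)/2}z^m,
\]
where $m$ runs over the odd integers $m\geq j$. We use the standard identity
\[
G_j(z):=\sum_m\binom{m}{(m+j)/2}z^m
=\frac1{\sqrt{1-4z^2}}\left(\frac{1-\sqrt{1-4z^2}}{2z}\right)^j.
\]
At $z=\sqrt2/3$ it gives $G_j=3\cdot2^{-j/2}$ and $zG_j'/G_j=8+3j$. The inner sum
is thus $9(4+j)2^{-j/2}$, and the bound becomes
\[
\frac19\left(\frac52+\frac74+2\cdot\frac98+\frac{11}{16}+\frac{13}{32}\right)
=\frac{27}{32}.\qedhere
\]
\end{proof}

\subsection{Exponential decay}

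\begin{lemma}
\label{lem:decay}
There are $A,\gamma>0$, depending only on $q$, with the following property.
Suppose that $w$ and $w'$ agree within distance $d$ of $v$, that $v$ is
$d$-exposed in both, and that $Z(w),Z(w')>0$. Then
$|r(w,v)-r(w',v)|\leq Ae^{-\gamma d}$.
\end{lemma}

\begin{proof}
At most $2^n$ cycles in $\calC$ have length $n$, and $2^nb_n$ decays
exponentially. By Lemma~\ref{lem:cycles} and dominated convergence we may fix
$\delta>0$, and then $\gamma>0$, so small that
\begin{equation}
\label{eq:contraction}
\sum_{C\in\calC}(|C|-1)\,b_{|C|}\,(1-\delta)^{-|C|}e^{\gamma|C|}\leq\frac9{10}
\end{equation}
and that the error in Lemma~\ref{lem:expansion} is at most $A_0e^{-\gamma d}$ for
some constant $A_0$. Let $K=K(q,\delta)$ and $A=\max(20A_0,3e^{2\gamma K})$.

We use induction on $d$. For $d<2K$ the bound holds because both ratios lie in
$[0,8/3]$. For $d\geq2K$, apply~\eqref{eq:expansion} to both systems with the same
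$v^*$. The cycles and the numbers $\kappa(C)$ are the same. For
$C=(u_0,\dots,u_{n-1})$ with $u_0=v$,
\[
\frac{Z(w-C)}{Z(w-v)}=\prod_{i=1}^{n-1}\frac1{r(w_{(i)},u_i)},\qquad
w_{(i)}=w-\{u_0,\dots,u_{i-1}\},
\]
and likewise for $w'$. The void path $u_{i-1},\dots,u_0,v^*,\dots$ shows that
$u_i$ is $(d-n)$-exposed in $w_{(i)}$ and in $w'_{(i)}$. Since $d-n\geq K$, all the
ratios are at least $1-\delta$. By induction, corresponding ratios differ by at
most $Ae^{-\gamma(d-n)}$. Changing one factor at a time, we see that the two
products differ by at most $(n-1)(1-\delta)^{-n}Ae^{-\gamma(d-n)}$.
By~\eqref{eq:contraction},
\[
|r(w,v)-r(w',v)|\leq\tfrac9{10}Ae^{-\gamma d}+2A_0e^{-\gamma d}\leq Ae^{-\gamma d}.\qedhere
\]
\end{proof}

\section{Boundary discrepancies}
\label{sec:boundary}

Fix case (a) or (b) of Theorem~\ref{thm:ssm}, and with it the meaning of a cell.
The positive constants $c_1,c_2,c_3$, and those hidden by $O(\cdot)$, depend only
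on $q$, and also on $\lambda$ in case~(b) with $q=4$.

A \emph{boundary node} of a region $R$ is a node with one or two sites in $R$. A
\emph{boundary condition} $B$ specifies, at each boundary node, colours from
$Q_0$ for its sites outside $R$. This is slightly more general than a boundary
colouring, since a site of $\partial R$ may get different colours at its two
ends. Define a system $w^B$ as follows. Nodes with three sites in $R$ are standard
and nodes with none are void. A boundary node has weight $\lambda^m/\bar\varphi$,
where $m$ counts the equally coloured pairs at this node with at least one site in
$R$, and colours outside $R$ are taken from $B$. The distribution of $w^B$ on $R$
is denoted $\pi_B$. If $B$ comes from a boundary colouring $\calB$, it equals
$\pi_\calB$.

\begin{lemma}
\label{lem:energy}
Let $R$ be a union of cells and let $v$ be a node of $R$. Let $w$ be a system in
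which each node $u$ within distance $3$ of $v$ in the graph $R$ is void or has
weight $w^B_u$. Then
\[
c_1Z(w-v)\leq Z(w)\leq\tfrac83Z(w-v).
\]
In particular, $Z(w^B)>0$ for every boundary condition $B$.
\end{lemma}

\begin{proof}
The upper bound is clear. In case~(b) with $q=4$ we have $w_v\geq\lambda^3>0$.
Otherwise, cover the sites of $R$ at $v$ by at most three cells in $R$. Given any
colouring, recolour these cells in turn so that no site of the current cell has
the colour of a neighbour. This is possible by Lemma~\ref{lem:hexagon} in
case~(a), and because $q\geq5$ in case~(b). No weight decreases, and at the end
$w_v\geq1$. At most 18 fixed sites are changed, so $c_1=q^{-18}$ will do. For the
last statement, make the nodes of $R$ void one at a time.
\end{proof}

\subsection{Cuts}

Let $R$ be a connected region without holes and let $s,s'$ be distinct boundary
nodes. The \emph{level} of a node is its distance from $s$ in the graph $R$. Its
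\emph{depth} is its distance in $R$ from the nearest node on the outer face. As
there are no holes, every boundary node has depth~$0$.

\begin{lemma}
\label{lem:cut}
Let $W\geq5$ and $t\geq0$ be integers such that $s'$ has level greater than
$t+6W$. There is a path $\Gamma$ in $R$ such that
\begin{itemize}
\item[(1)] $\Gamma$ starts at depth $0$ and meets every path from $s$ to $s'$ in $R$,
\item[(2)] every level on $\Gamma$ is within $W+3$ of $t+3W$, and
\item[(3)] for each $k\leq W$, at most two nodes of $\Gamma$ have depth $k$.
\end{itemize}
\end{lemma}

\begin{proof}
Draw an extra edge from $s$ to $s'$ in the outer face. It splits that face into
two faces $O^+$ and $O^-$. The edges from levels at most $t+3W$ to higher levels
form an edge cut, which contains the extra edge. The dual of an edge cut is a
disjoint union of cycles. Hence there is a dual path from $O^+$ to $O^-$ that
crosses only sites of the cut, and whose inner faces are hexagons of $R$. These
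sites and hexagons contain a path $\Gamma_0$ from a node on $O^+$ to a node on
$O^-$, with all levels within $3$ of $t+3W$. If $\Gamma_0$ is a single node, list
it twice.

For each node of $\Gamma_0$ of depth at most $W$, choose a shortest path to the
outer face, and label the node $+$ or $-$ according to a face $O^\pm$ on which
this path ends. We can label the first node $+$ and the last node $-$. Some
labelled node $u$ has label $+$ while the next labelled node $u'$ has label $-$.
Join the chosen paths of $u$ and $u'$ by the part of $\Gamma_0$ between them, and
erase loops. This gives a path $\Gamma$ from $O^+$ to $O^-$ that satisfies~(2).

On each chosen path all depths are different, and strictly between $u$ and $u'$
the depths exceed $W$. This gives~(3). A path from $s$ to $s'$ forms, with the
extra edge, a cycle that separates $O^+$ from $O^-$. This gives~(1).
\end{proof}

\begin{lemma}
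\label{lem:two-nodes}
Let $R$ be a union of cells with $n$ nodes and no holes. Let $s,s'$ be boundary
nodes at distance at least $\rho\geq1$, and let $B,B'$ differ only at $s$. Then
\[
\bigl|\log r(w^B,s')-\log r(w^{B'},s')\bigr|\in O\bigl(e^{-c_2\rho/\log n}\bigr).
\]
\end{lemma}

\begin{proof}
Partition functions factorise over components, so we may assume that $R$ is
connected. Let $\mu,\mu'$ be the distributions of $w^B-s'$ and $w^{B'}-s'$. For
$t\geq0$ below the level of $s'$, delete from $R$ all nodes of level at most $t$,
and let $U_t$ be the node set of the component of $s'$. Let $E_t$ be the set of
sites of $R$ at nodes of $U_t$, and let $\theta_t$ be the total variation distance
between $\mu$ and $\mu'$ on $E_t$. Put $W=\lceil\gamma^{-1}\log n\rceil+5$. We will
show that
\begin{equation}
\label{eq:step}
\theta_{t'}\leq(1-c_3)\,\theta_t\qquad\text{whenever $t'=t+6W$ is below the level of $s'$.}
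\end{equation}
This suffices. The two ratios are at least $c_1$, and they are the expectations
under $\mu$ and $\mu'$ of one bounded function of the sites of $R$ at $s'$. These
sites lie in every $E_t$, and \eqref{eq:step} can be applied
$\lfloor(\rho-1)/(6W)\rfloor$ times.

Let $\eta$ be a colouring of the sites of $R$ that leave $U_t$, and let $\xi$ be a
colouring of $E_{t'}$. Define a system $w^{\eta,\xi}$ in which all nodes outside
$U_t\setminus U_{t'}$ are void. A node in $U_t\setminus U_{t'}$ keeps its weight,
multiplied by the indicator that its sites agree with $\eta$ and $\xi$ where these
are defined. Only nodes of level $t+1$ or $t'$ receive a non-trivial indicator.
Under both $\mu$ and $\mu'$,
\[
\Pr[\xi\mid\eta]\ \propto\ Z(w^{\eta,\xi})\,Y(\xi),
\]
where $Y(\xi)$ is the product of the weights on $U_{t'}\setminus\{s'\}$.

Let $\Gamma=(v_0,\dots,v_k)$ be given by Lemma~\ref{lem:cut}. It meets a shortest
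path from $s$ to $s'$ at a level above $t$, so by~(2) it lies in
$U_t\setminus U_{t'}$. Also by~(2), all nodes within distance $W$ of $\Gamma$ in
$R$ lie in $U_t\setminus U_{t'}$ and receive no indicator.

A node that reads $\eta$ is joined to $s$ by a path avoiding $\Gamma$, and a node
that reads $\xi$ is joined to $s'$ by such a path. By~(1), they lie in different
components of $R-\Gamma$. Hence $Z(w^{\eta,\xi}-\Gamma)=g(\eta)g'(\xi)$ for some
non-negative functions $g,g'$. By Lemma~\ref{lem:energy}, $Z(w^{\eta,\xi})$ is
positive exactly when $g(\eta)g'(\xi)$ is, and in that case
\[
Z(w^{\eta,\xi})=g(\eta)g'(\xi)\prod_{i=0}^kr_i,\qquad
r_i=r\bigl(w^{\eta,\xi}-\{v_0,\dots,v_{i-1}\},v_i\bigr)\in[c_1,8/3].
\]

Let $d_i=\min(\operatorname{depth}(v_i),W)-1$, and suppose $d_i\geq1$. All nodes
within distance $d_i$ of $v_i$ in $\calH$ have positive depth and are at the same
distance from $v_i$ in $R$. They are therefore standard in every $w^{\eta,\xi}$,
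and $v_0$ is not among them. Once $v_0,\dots,v_{i-1}$ are void, $v_i$ is
$d_i$-exposed. By Lemma~\ref{lem:decay}, $\log r_i$ varies by $O(e^{-\gamma d_i})$
over the pairs $(\eta,\xi)$ with $g(\eta)g'(\xi)>0$. For $d_i\leq0$ the same bound
is trivial. By~(3), the logarithm of $\prod_ir_i$ varies by
\[
O\Bigl(\sum_{j=0}^{W}e^{-\gamma j}+ne^{-\gamma W}\Bigr)=O(1).
\]
Let $\nu$ be the distribution proportional to $g'(\xi)Y(\xi)$. We have shown that
$\Pr[\xi\mid\eta]\geq c_3\nu(\xi)$ for every $\eta$ that has positive probability
under $\mu$ or $\mu'$. Since $\eta$ is determined by the colours on $E_t$, this
proves~\eqref{eq:step}.
\end{proof}

\subsection{Coupling two boundary conditions}

We first record two properties of the sets $R[z,k]$.

\begin{lemma}
\label{lem:blocks}
Let $R$ be a union of cells, either finite or the set of all sites.
\begin{itemize}
\item[(1)] If every hole of $R$ has larger diameter than $\Lambda_k(z)$, then
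$R[z,k]$ and its components have no holes.
\item[(2)] A node with a site in $R[z,k]$ and a site in $R\setminus R[z,k]$ lies on
a hexagon exactly $k+1$ steps from $z$.
\end{itemize}
\end{lemma}

\begin{proof}
A face of $R$ enclosed by a cycle of $R[z,k]$ lies in the disc covered by
$\Lambda_k(z)$, so it is a hexagon. Its sites lie in $R\cap\Lambda_k(z)$, and hence
in $R[z,k]$. This proves~(1). In~(2), the second site lies in a cell that is not
contained in $\Lambda_k(z)$, so the node lies on a hexagon more than $k$ steps from
$z$. It also lies on a hexagon at most $k$ steps from $z$, and these two hexagons
are one step apart.
\end{proof}

For each node $s$ fix a hexagon $z_s$ containing it. For a site $e$ and an integer
$\rho$, put
\[
\chi(s,e)=[e\in\Lambda_\rho(z_s)]+\rho^{-12}.
\]
The indicator is non-zero for $O(\rho^2)$ sites $e$ when $s$ is fixed, and for
$O(\rho^2)$ nodes $s$ when $e$ is fixed.

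\begin{lemma}
\label{lem:local}
The following holds for all sufficiently large $\rho$. Let $R$ be a union of cells
without holes, and let $B,B'$ differ on a set $S$ of boundary nodes. Then there is
a coupling of $\pi_B$ and $\pi_{B'}$ in which each site $e\in R$ receives different
colours with probability at most $\sum_{s\in S}\chi(s,e)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:energy} every boundary condition is feasible, so we may change
one node at a time and compose the couplings. Thus assume $S=\{s\}$. Let
$R'=R[z_s,\rho]$. It has $O(\rho^2)$ nodes and no holes, and it contains all sites
of $R$ at $s$.

A colouring $\eta$ of $R\setminus R'$ combines with $B$ and $B'$ to give boundary
conditions $B\eta$ and $B'\eta$ of $R'$. The marginals of $\pi_B$ and $\pi_{B'}$ on
$R\setminus R'$ have the same support, and on it their ratio is proportional to
$Z(w^{B\eta})/Z(w^{B'\eta})$. Let $s'$ be a boundary node of $R'$ that reads $\eta$.
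By Lemma~\ref{lem:blocks}(2), it is at distance at least $\rho$ from $s$. For any
two boundary conditions $B_1,B_2$ of $R'$ that differ only at $s$,
\[
\frac{Z(w^{B_1})}{Z(w^{B_2})}
=\frac{Z(w^{B_1}-s')}{Z(w^{B_2}-s')}\cdot\frac{r(w^{B_1},s')}{r(w^{B_2},s')}.
\]
The first factor does not depend on the condition at $s'$, and
Lemma~\ref{lem:two-nodes} bounds the second. Change the nodes $s'$ one at a time.
It follows that the logarithm of the ratio of the marginals varies over $\eta$ by
at most $O(\rho^2)e^{-\Omega(\rho/\log\rho)}$. For large $\rho$ the marginals are
therefore within total variation distance $\rho^{-12}$. Couple them optimally, and
extend the coupling to $R'$ in any way.
\end{proof}

\section{Weak and strong spatial mixing}
\label{sec:ssm}

Let $\rho$ be a large constant and put $L=\rho^3$. Let $\ell$ be the diameter of
$\Lambda_L(z)$ and let $J$ be its number of sites. In this section and the next,
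the constants hidden by $O(\cdot)$ do not depend on $\rho$ until $\rho$ is fixed.

\begin{lemma}
\label{lem:global}
Let $R^*$ be a region that is a union of cells with no hole of diameter at most
$\ell$, or let it be the set of all sites. Let $R\subseteq R^*$ be a region with
feasible boundary colourings $\calB,\calB'$. Let $X$ be the set of sites of
$\partial R$ that lie in $R^*$ or on which $\calB$ and $\calB'$ differ. If $\rho$ is
large enough, there is a coupling of $\pi_\calB$ and $\pi_{\calB'}$ in which each
site $e\in R$ receives different colours with probability at most
$2\cdot2^{-d(X,e)/J}$.
\end{lemma}

\begin{proof}
A \emph{block} is a pair $(z,D)$, where $D$ is a connected component of $R^*[z,L]$
and $D\subseteq R$. Given two colourings of $R$, choose a uniformly random block
and recolour $D$ in both, using the coupling of Lemma~\ref{lem:local}. (Do nothing
if there are no blocks.) This step maps couplings of $\pi_\calB$ and $\pi_{\calB'}$
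to couplings. A limit point of the averages of its iterates is thus a coupling
that the step preserves. Let $p_e$ be the probability that the two colours of $e$
differ in this coupling.

Suppose that $d(X,e)>J$, and let $P$ be the largest value of $p_{e'}$ over the
sites $e'$ within distance $J$ of $e$ in $R$. A component $D$ of $R^*[z,L]$ that
contains $e$ has at most $J$ sites. Hence it lies in $R$ and is not adjacent to
$X$. Since $e$ lies in a cell of $R^*$, the number of blocks containing $e$ is at
least $L^2$ and at most $O(L^2)$.

For such a block, the two boundary conditions of $D$ can differ only at boundary
nodes $s$ that have a site in $R\setminus D$. At each of these they differ with
probability at most $2P$. Since the coupling is preserved,
\[
L^2p_e\leq2P\sum_{(z,D):\,e\in D}\ \sum_s\chi(s,e).
\]
The double sum has $O(L^4)$ terms. By Lemma~\ref{lem:blocks}(2), a given node $s$
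occurs for only $O(L)$ hexagons $z$. The double sum is therefore
$O(\rho^2L+L^4\rho^{-12})=O(\rho^5)$, whereas $L^2=\rho^6$. For large $\rho$ we
obtain $p_e\leq P/2$. By induction on $k$, $p_e\leq2^{-k}$ whenever $d(X,e)>kJ$.
\end{proof}

The two spatial mixing theorems now follow, with $\alpha=2$ and
$1-\epsilon=2^{-1/J}$.

\begin{proof}[Proof of Theorem~\ref{thm:wsm}]
Let the cells be hexagons, so that all constants depend only on $q$. Apply
Lemma~\ref{lem:global} with $R^*$ the set of all sites. Then $X=\partial R$, and
summing over $e\in R'$ gives weak spatial mixing.

For every $R\supseteq R'$, the marginal on $R'$ of an infinite-volume Gibbs
distribution is an average of distributions $\pi_{\calB,R'}$. Letting $R$ grow shows
that there is at most one such distribution $\pi$, and one exists by compactness.
Now let the events $F'$ and $F''$ depend on regions $R'$ and $R''$ at distance
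$k\geq1$. Let $R$ consist of the sites at distance less than $k$ from $R'$, and
condition on the colours outside $R$. This gives
\[
|\pi(F'\cap F'')-\pi(F')\pi(F'')|\leq\alpha|R'|(1-\epsilon)^k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ssm}]
Feasibility is part of Lemma~\ref{lem:energy}. Suppose that $\calB$ and $\calB'$
differ only at $y$. Apply Lemma~\ref{lem:global} with $R^*=R$, so that $X=\{y\}$,
and sum over $e\in R'$.
\end{proof}

\section{Rapid mixing}

We use the path coupling theorem of Bubley and Dyer~\cite{bd}. Consider a Markov
chain on $Q^R$, where $|R|=n$. Suppose that one step from any two states at Hamming
distance~$1$ can be coupled so that the expected Hamming distance is at most
$1-\theta$, where $\theta>0$. Then
$\tau(\delta)\leq\lceil\theta^{-1}\log(n/\delta)\rceil$.

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
By Lemma~\ref{lem:energy}, every boundary condition of $R[z,L]$ is feasible. So
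$\calM_L$ is defined on all of $Q^R$, including colourings of weight zero, and
$\pi_\calB$ is stationary. Let $m\in O(L^2n)$ be the number of hexagons that the
chain can pick. Take two colourings that differ only at a site $y$, and pick the
same hexagon $z$ in both.

For at least $L^2$ choices of $z$ we have $y\in R[z,L]$. We then use the same new
colours in both copies, and the distance drops to~$0$. By
Lemma~\ref{lem:blocks}(2), there are $O(L)$ choices for which $y$ is in the boundary
of $R[z,L]$. The two boundary conditions then differ at no more than two nodes, and
the coupling of Lemma~\ref{lem:local} creates $O(\rho^2+L^2\rho^{-12})=O(\rho^2)$ new
differences in expectation. For all other choices the distance can be kept at~$1$.
For large $\rho$ the expected distance is therefore at most
\[
1-\frac{L^2-O(L\rho^2)}{m}\leq1-\frac{L^2}{2m}=1-\Omega(1/n).
\]
Fix $\rho$ large enough both for this and for Lemma~\ref{lem:global}, and apply path
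coupling.
\end{proof}

\section{The two examples}
\label{sec:limits}

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
Let $q=4$. Take consecutive sites $y,e_1,\dots,e_n,y'$ of a row and put
$R=\{e_1,\dots,e_n\}$. Each of the $n+1$ nodes of $R$ has one site off the row.
Colour these sites $3$ and $4$ alternately, and give $y'$ whichever of $3$ and $4$ is
not used at the last node. Every $e_i$ now has neighbours coloured $3$ and $4$. If
$y$ has colour $1$ or $2$, there is exactly one proper colouring of $R$, which
alternates between these two colours. The two choices for $y$ give different colours
to $e_n$. The total variation distance on $\{e_n\}$ is thus~$1$, while $d(y,e_n)=n$ is
arbitrarily large.

Let $q=3$, and colour every site by its direction. Suppose that another proper
colouring differs from this one on finitely many sites. Colour classes are perfect
matchings of $\calH$, and one of them has changed, say the class of the vertical
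sites. The symmetric difference of the old and new matchings contains a cycle in
which every second site is vertical. But such a walk passes from row to row always in
the same direction, so it cannot close. Hence the point mass on our colouring is an
infinite-volume Gibbs distribution. Permuting the colours gives six different ones.
\end{proof}

\end{document}
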